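# Sibyl: Sound and Complete Decoupled Reasoning for Concurrent Information Flow Security

Claude

*Autonomous unpublished manuscript*

**Abstract.** Compositional logics for concurrent information flow security come with soundness theorems, but when a proof fails they cannot tell us whether the program leaks or the logic is too weak. We present Sibyl, a logic in which a program is provable if and only if it is secure. Like the Veronica logic of Schoepe, Murray and Sabelfeld, it checks each statement separately against single-state annotations. The equivalence covers Veronica's security property, covers delimited release without any restriction on secret branching, and holds for every set of schedules.

We also determine the limits of such a theorem. No choice of rules makes Veronica's own form of judgement sound and complete. Completeness relative to first-order arithmetic holds for bounded secret inputs and is impossible for unbounded ones. For Boolean programs, security is decidable with one thread or without declassification, but is not recursively enumerable with two threads and declassification.

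## 1. Introduction

A secret that changes how long one thread runs can change which thread writes last. Compositional logics therefore tend to forbid secret-dependent running times, and in doing so they reject programs that leak nothing.

Schoepe, Murray and Sabelfeld [1] organise such a logic, Veronica, around *decoupled functional correctness*. Annotations are first verified by an ordinary method such as Owicki–Gries [2], and local security rules then use them. Their main theorem is one implication: valid annotations and well-typed threads give *system security*, a form of gradual release [3]. A second theorem obtains delimited release [4] for programs that never branch on secrets they may not release. Later logics add pointers, richer policies or commutativity arguments [5–7]. To our knowledge, none of them is complete.

By *completeness* we mean that every secure program has a proof. By *decoupling* we mean that annotations describe one state of one run, and that each statement is checked without looking at any other. It is not evident that the two are compatible. Security compares runs that may be arbitrarily far out of step, and it requires the slower run to catch up.

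In this paper we present Sibyl, which has both properties.

- **Provability equals security** (Theorem 5.1), for every program, every policy in a general class, and every nonempty set of schedules. The annotations can always be verified by Owicki–Gries.
- **The side conditions disappear** (Corollary 5.2). We obtain exact characterisations of system security and of delimited release, with secret-dependent loops and branches allowed.
- **The natural stronger statements are false** (Section 7). Veronica's judgement cannot be kept unchanged, first-order arithmetic does not suffice in general, and mechanically checkable proofs do not suffice even for Boolean programs.

Section 2 gives an overview. Sections 3 and 4 define security and annotated programs. Section 5 presents the logic, Section 6 gives examples, and Section 7 proves the limits. Section 8 discusses related work. Our proofs have not been mechanised.

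## 2. An Overview of Sibyl

### 2.1 Secure Threads That Are Out of Step

Let $h$ be secret and let $\bot$ be the public channel. Consider two copies of the thread

$$c_\star \;=\; \textbf{while } 1 \textbf{ do } \{\ \textbf{if } h \textbf{ then nop else } \{\textbf{nop};\textbf{nop}\};\ \ \bot\,!\,1\ \}.$$

Under every schedule the attacker sees an infinite sequence of ones, so the program is secure. Veronica rejects it because the branches have different lengths.

Now replace the second copy by **nop**. Under the schedule that runs the first thread for four steps and the second for ever after, an output appears exactly when $h$ is true. So the security of $c_\star$ depends on a promise by its neighbour to keep producing output. An annotation on Veronica's states cannot express that promise.

### 2.2 Compositional Enforcement

Sibyl's threads share a *contract*. From public information, the contract may predict the next visible event. The public information includes the events seen so far and the scheduling decisions made so far. A prediction cannot be withdrawn until that event has happened.

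Each thread has two duties. Any visible event it produces must be the predicted one. While an event is due, each of its other steps must decrease a shared *rank*, which may depend on secrets. Both duties concern a single run.

For two copies of $c_\star$, the contract always predicts the output 1. The rank is the sum, over both threads, of the number of steps until that thread's next output.

### 2.3 Proving a Concurrent Program Secure

1. Fix the policy and the permitted schedules.
2. Supply a contract, a rank and annotations.
3. Verify the annotations by any functional correctness method.
4. Apply the rules of Section 5 to each thread.
5. Conclude security by Theorem 5.1.

The same theorem says that, for a secure program, Step 2 can be done so that Steps 3 and 4 succeed.

## 3. Security Definition

### 3.1 Semantic Model

We use the language and semantics of [1]. A program has threads $c_0,\dots,c_{n-1}$. They are built by sequencing, conditionals and loops from these atomic statements:

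- assignment $x:=E$, input $x\leftarrow l$ and output $l\,!\,E$;
- declassifying assignment $x\mathbin{\widehat{:=}}E$ and declassifying output $l\,\widehat{!}\,E$;
- lock acquisition and release.

Here $l$ ranges over a lattice of levels, and **nop** abbreviates $x:=x$. A partial function $\mathcal L$ labels variables with levels.

A *global state* $\sigma$ consists of an infinite input stream for each level, a memory, a lock state and a finite trace. Any global state may be initial. Inputs, outputs and declassifications append the events $\mathbf{in}\langle l,v\rangle$, $\mathbf{out}\langle l,v,E\rangle$ and $\mathbf d\langle l,v,E\rangle$ to the trace. For a declassifying assignment to $x$, the level is $\mathcal L(x)$.

Each atomic statement and each guard evaluation takes one step. Inputs never block. A thread that has terminated, or is stuck at a lock operation, idles for a step when scheduled. The *control points* of a thread are its atomic statements, its guards and a final **stop**.

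Veronica quantifies over all infinite sequences of thread identifiers. We allow any set of them, presented as a tree.

**Definition 3.1 (Scheduler Model).** A scheduler model consists of an alphabet $\Sigma$, a map $\mathit{th}:\Sigma\to\{0,\dots,n-1\}$, and a nonempty prefix-closed set $U\subseteq\Sigma^*$ in which every word has a proper extension. A *log* is a word in $U$. A *path* is an infinite word all of whose finite prefixes are logs. The letter $a$ makes thread $\mathit{th}(a)$ take a step.

The *full model*, which is that of [1], has $\Sigma=\{0,\dots,n-1\}$ and $U=\Sigma^*$. Every nonempty set $S$ of schedules has a model: represent $s\in S$ by the path $(s_0,s)(s_1,s)\cdots$. Section 6.3 gives a countable model for fair scheduling.

> **Domain Hypothesis.** Execution is sequentially consistent. The initial state and the path determine the run.

### 3.2 Security Property and Threat Model

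Fix an attacker level $l_A$. An event is *visible* if its level is at most $l_A$. A statement is visible if it produces such an event, which is a syntactic property. A step is *quiet* if it produces no visible event.

We write $T(\sigma,s)$ for the sequence of visible events produced from $\sigma$ along a path or log $s$, and $\sqsubseteq$ for the prefix order.

> **Adversary Expectation.** The attacker knows the code, the schedule and a policy-defined view of the initial state. It sees the visible events in order, but has no clock.

**Definition 3.2 (Policy).** A policy consists of:

- a function $\mathit{view}$ on initial states;
- a function $\mathit{sh}$ giving each visible event a *shape*;
- a set of *urgent* shapes;
- a *release condition* $G(\sigma,c)$ on states and occurrences of visible declassification statements.

**Definition 3.3 (Security).** A program is secure if the following hold.

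- **(S0)** Whenever a run executes a visible declassification $c$ in state $\sigma$, $G(\sigma,c)$ holds.

For all $\sigma,\sigma'$ with the same view, all paths $s$, and all $\tau e\sqsubseteq T(\sigma,s)$:

- **(S1)** If $\tau e'\sqsubseteq T(\sigma',s)$, then $\mathit{sh}(e')=\mathit{sh}(e)$.
- **(S2)** If $\mathit{sh}(e)$ is urgent, then $T(\sigma',s)\neq\tau$.

> **Security Guarantee.** The shape of the next event tells the attacker nothing new. If that shape is urgent, neither does the fact that the event occurs.

### 3.3 Encoding Gradual and Delimited Release

In [1], $\sigma\approx\sigma'$ means that the two states agree on the variables labelled at most $l_A$, the locks, the visible part of the trace, and the visible input streams. System security requires two things.

First, each visible declassification satisfies a user-supplied predicate $\mathcal D$. Second, no other event shrinks the attacker's uncertainty. A state $\sigma'\approx\sigma$ belongs to the uncertainty after $\tau$ exactly when $\tau\sqsubseteq T(\sigma',s)$. So the second requirement says that, for $\sigma\approx\sigma'$ and visible $e$ other than a declassification,

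$$\tau e\sqsubseteq T(\sigma,s)\ \text{ and }\ \tau\sqsubseteq T(\sigma',s)\quad\Longrightarrow\quad \tau e\sqsubseteq T(\sigma',s). \tag{1}$$

Delimited release uses an equivalence $\approx_{\mathcal E}$ that refines $\approx$ by agreement on a set $\mathcal E$ of escape hatches. Unfolded, it requires $T(\sigma,s)=T(\sigma',s)$ whenever $\sigma\approx_{\mathcal E}\sigma'$.

**Definition 3.4 (The Policies GR and DR).**

In GR, the view consists of the variables labelled at most $l_A$, the locks and the visible part of the trace. An output is its own shape, $\mathbf{in}\langle l,v\rangle$ has shape $\mathbf{in}\langle l\rangle$, and all declassifications share one shape $\ast$. Every shape except $\ast$ is urgent. The release condition is $\mathcal D$, instantiated at the given statement.

In DR, the view is the $\approx_{\mathcal E}$-class. Every event is its own shape and is urgent. The release condition is true.

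The GR view omits the input streams, so that contracts need not mention them.

**Lemma 3.5.** In the full model, GR-security is system security, and DR-security is delimited release.

*Proof.* For GR, (S0) is the requirement on $\mathcal D$.

Assume (S1), (S2) and the premises of (1). Since $\mathit{sh}(e)$ is urgent, the run from $\sigma'$ continues $\tau$ with an event of the same shape. If it is an output, it equals $e$. If it is an input, both runs read the same position of the same stream, so again it equals $e$.

Conversely, assume (1). Let $\sigma,\sigma'$ have the same view, and let $\tau$ be a prefix of both visible traces. Replace the visible streams of $\sigma'$ by those of $\sigma$. The visible inputs consumed while producing $\tau$ are recorded in $\tau$, so they are unchanged. The replacement therefore changes neither $\tau$, nor whether a further event follows, nor that event's shape.

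We may thus assume $\sigma\approx\sigma'$. Now (1) gives (S2). It also gives (S1): if either $e$ or $e'$ is not a declassification, then (1), applied in the appropriate direction, gives $e=e'$.

For DR, equal traces satisfy (S1) and (S2). Unequal traces violate one of them at their longest common prefix. ∎

Other policies fit too. Taking no urgent shapes gives progress-insensitive variants. Giving $\mathbf d\langle l,v,E\rangle$ the urgent shape $(l,E)$ releases the value but protects the choice of what to declassify. This rejects the birth-year example of occlusion in [1].

## 4. Annotated Programs in Sibyl

Annotations may mention two pieces of ghost state: the initial state and the log.

An *instrumented state* is a triple $x=(\sigma,\sigma_0,\pi)$, where $\pi$ is a log. We require that the trace of $\sigma$ extends that of $\sigma_0$. We also require that each stream of $\sigma_0$ consists of the values read from it in this extension, followed by the corresponding stream of $\sigma$. Write $\tau(x)$ for the visible events in the extension. The *finite data* of $x$ is everything except the streams.

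If thread $\mathit{th}(a)$ is at control point $c$, then $[\![c]\!]_a(x)$ denotes the result of its step: $\sigma$ is updated and $a$ is appended to the log. For a guard or an idle step, only the log changes.

Each control point $c$ carries a predicate $A_c$ on instrumented states. A *turn at $c$*, for $c$ in thread $i$, is a pair $(x,a)$ such that $A_c(x)$ holds, $\pi a\in U$ and $\mathit{th}(a)=i$.

We say that $x$ is *reachable at $c$* if the run from $\sigma_0$ along $\pi$ ends in $\sigma$ with the thread containing $c$ at $c$. The annotations are *valid* if $A_c(x)$ holds whenever $x$ is reachable at $c$.

By induction on the log, validity follows from the *Owicki–Gries conditions*:

- **Initiality.** Every $(\sigma,\sigma,\varepsilon)$ satisfies the first annotation of each thread.
- **Local correctness.** For each turn $(x,a)$ at $c$, the state $[\![c]\!]_a(x)$ satisfies the annotation of the point to which that step leads.
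- **Interference freedom.** If in addition $A_{c'}(x)$ holds for a point $c'$ of another thread, then $A_{c'}([\![c]\!]_a(x))$ holds.

## 5. The Sibyl Logic

### 5.1 Contracts and Rules

A *contract* is a partial function $\Phi$ from triples (view, visible trace, log) to shapes that is *persistent*:

$$\Phi(v,\tau,\pi)=k\ \text{ and }\ \pi\sqsubseteq\pi'\in U\quad\Longrightarrow\quad\Phi(v,\tau,\pi')=k .$$

A state $x=(\sigma,\sigma_0,\pi)$ is *due* if $\Phi(\mathit{view}(\sigma_0),\tau(x),\pi)$ is defined and urgent. A *rank* is a function $\rho$ from instrumented states to ordinals.

There are three kinds of premise. Each is required for all turns $(x,a)$ at $c$, where $x=(\sigma,\sigma_0,\pi)$.

- $\mathit{hasten}(c)$: if $x$ is due, then $\rho([\![c]\!]_a(x))<\rho(x)$.
- $\mathit{foretold}(c)$: $\Phi(\mathit{view}(\sigma_0),\tau(x),\pi a)$ is defined and equals the shape of the event that $c$ produces in $\sigma$.
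- $\mathit{allowed}(c)$: $G(\sigma,c)$ holds.

The judgement $\Phi,\rho\vdash_i c$, abbreviated $\vdash c$, is given by six rules.

$$\frac{\vdash c_1\qquad\vdash c_2}{\vdash c_1;c_2}\qquad
\frac{\mathit{hasten}(E)\qquad\vdash c_1\qquad\vdash c_2}{\vdash\textbf{if }E\textbf{ then }c_1\textbf{ else }c_2}\qquad
\frac{\mathit{hasten}(E)\qquad\vdash c}{\vdash\textbf{while }E\textbf{ do }c}$$

$$\frac{c\text{ is }\textbf{stop}\text{, or atomic and not visible}\qquad\mathit{hasten}(c)}{\vdash c}$$

$$\frac{c\text{ is a visible input or output}\qquad\mathit{foretold}(c)}{\vdash c}$$

$$\frac{c\text{ is a visible declassification}\qquad\mathit{foretold}(c)\qquad\mathit{allowed}(c)}{\vdash c}$$

Apart from the shared interface $(\Phi,\rho)$, each premise depends on one statement and its annotation. No rule asks whether a guard is secret.

### 5.2 Soundness and Completeness

**Theorem 5.1 (Soundness and Completeness).** For every program, policy and scheduler model, the following are equivalent.

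1. The program is secure.
2. There are a contract $\Phi$, a rank $\rho$ and valid annotations such that $\Phi,\rho\vdash_i c_i;\textbf{stop}$ for every thread $i$.
3. The same holds with annotations that satisfy the Owicki–Gries conditions.

If $U$ is finitely branching, natural-number ranks suffice. If $\Sigma$ is countable, countable ordinals suffice.

*Proof.* We have already seen that (3) implies (2).

**(2) implies (1).** By validity, every step of every run is a turn at the control point being executed. The derivations supply the premises for that point. In particular, $\mathit{allowed}$ gives (S0).

Let $\sigma,\sigma'$ have view $v$, and let $\tau e\sqsubseteq T(\sigma,s)$. Let $\pi\sqsubseteq s$ be the log just after the step that produces this $e$. By $\mathit{foretold}$,

$$\Phi(v,\tau,\pi)=\mathit{sh}(e).$$

Suppose $\tau e'\sqsubseteq T(\sigma',s)$. In the same way, $\Phi(v,\tau,\pi')=\mathit{sh}(e')$ for some $\pi'\sqsubseteq s$. One of $\pi,\pi'$ extends the other, so persistence gives $\mathit{sh}(e)=\mathit{sh}(e')$. This proves (S1).

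Suppose instead that $\mathit{sh}(e)$ is urgent and $T(\sigma',s)=\tau$. From some time on, the run from $\sigma'$ has visible trace $\tau$ and a log extending $\pi$. By persistence, all its states from then on are due. All its steps from then on are quiet, so they occur at points subject to $\mathit{hasten}$. The ranks form an infinite decreasing sequence of ordinals, which is impossible. This proves (S2).

**(1) implies (3).** We construct the three ingredients and then check the rules.

*The annotations.* Let $A_c(x)$ say that $x$ is reachable at $c$. Initiality and local correctness are immediate.

Suppose $A_c(x)$ and $A_{c'}(x)$ hold for points in different threads. The components $\sigma_0$ and $\pi$ of $x$ determine a single run, so that run has the two threads at $c$ and $c'$. A step at $c$ extends the run and leaves the other thread at $c'$. This is interference freedom.

*The contract.* Set $\Phi(v,\tau,\pi)=k$ if some $\sigma$ with view $v$ has $\tau e\sqsubseteq T(\sigma,\pi)$ for an event $e$ of shape $k$.

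The log $\pi$ extends to a path. Applying (S1) to that path shows that any two witnesses give the same $k$. A witness for $\pi$ is also a witness for every extension of $\pi$, so $\Phi$ is persistent.

*The rank.* Form a graph whose vertices are the reachable due states, with an edge $x\to x'$ for each quiet step permitted by $U$. A quiet step preserves $\tau(x)$ and extends the log, so by persistence it does lead to another vertex.

Suppose an infinite walk starts at $x=(\sigma,\sigma_0,\pi)$. Its letters extend $\pi$ to a path $s$ with $T(\sigma_0,s)=\tau(x)$. Since $x$ is due, there are a state $\sigma_1$ with the same view as $\sigma_0$ and an event $e$ of urgent shape such that

$$\tau(x)\,e\sqsubseteq T(\sigma_1,\pi)\sqsubseteq T(\sigma_1,s).$$

This contradicts (S2). The graph is therefore well founded, and we can define

$$\rho(x)=\sup\{\rho(x')+1 : x\to x'\}$$

on its vertices. Put $\rho=0$ elsewhere. Each letter contributes at most one edge out of $x$, so well-founded induction gives the two claims about the size of $\rho$.

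*The rules.* Let $(x,a)$ be a turn at $c$, so that $x$ is reachable at $c$.

- If $c$ is not visible and $x$ is due, the step is an edge of the graph. This gives $\mathit{hasten}$.
- If $c$ produces a visible event $e$, then $T(\sigma_0,\pi a)=\tau(x)e$. So $\sigma_0$ itself witnesses $\mathit{foretold}$.
- If $c$ is a visible declassification, (S0) applied to a path through $\pi a$ gives $\mathit{allowed}$.

Induction on the syntax assembles these premises into a derivation for each thread. ∎

Together with Lemma 3.5, this strengthens both theorems of [1].

**Corollary 5.2.** In the full model, a program satisfies system security if and only if it has a Sibyl proof for GR. It satisfies delimited release if and only if it has a Sibyl proof for DR. In both cases natural-number ranks suffice, and there is no hypothesis on branching.

In particular, every program that Veronica proves secure is provable in Sibyl. Section 6 shows that the inclusion is strict.

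### 5.3 Effective Proofs

As in [1], assertions so far are arbitrary predicates. The proofs just constructed need much less. Call the setting *effective* if values are natural numbers, operators are computable, and there are finitely many variables, locks and levels.

**Theorem 5.3 (Effective Completeness).** In the effective setting, consider GR in the full model. Every secure program has a proof in which:

- the annotations are decidable predicates of the finite data;
- $\Phi$ is partial computable;
- on reachable due states, $\rho$ is computable using the streams as an oracle.

If invisible channels carry values from a fixed finite set, $\rho$ can be chosen to ignore the streams. If also $G$ is an arithmetical predicate of the finite data, then every proof obligation is a sentence of first-order arithmetic.

*Proof.* Use the construction above. To decide reachability, replay the log from the initial finite data, taking inputs from the recorded trace. To compute $\Phi$, search for a witness, which consists of initial finite data and finitely many inputs. To compute $\rho(x)$, explore the tree of quiet continuations of $x$. This tree is finite by König's lemma.

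For bounded invisible inputs, let the tree branch also on each invisible value read. It is still finitely branching. An infinite branch would supply streams for an infinite quiet run. With those streams the starting state is still reachable and due, because both properties depend only on finite data. We showed this to be impossible. The height of the enlarged tree is therefore a rank that is computable from the finite data.

All ingredients are now arithmetical in the finite data. A step inspects the streams only through the next input value, which each obligation quantifies universally. ∎

## 6. Further Examples

Write $\#_i$ for the number of letters of the log that schedule thread $i$, and $o$ for the event $\mathbf{out}\langle\bot,1,1\rangle$. The attacker level is $\bot$.

### 6.1 The Example of Section 2.1

Let $P=4$ if $h$ is initially true, and $P=5$ otherwise. The annotations of thread $i$ say that $h$ is unchanged, and give the value of $\#_i\bmod P$ at each control point. The unreachable **stop** is annotated false.

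Take $\Phi$ to be constantly $o$, and

$$\rho=\sum_{i=0,1}\bigl(P-(\#_i\bmod P)\bigr).$$

The output occurs at position $P-1$ and is foretold. Every other step lowers $\rho$ by one.

### 6.2 Delimited Release with a Secret Loop

Let the only escape hatch be the parity of the latest secret input, and consider the single thread

$$z\leftarrow\top;\quad\textbf{while }z>1\textbf{ do }z:=z-2;\quad\bot\,\widehat{!}\,z .$$

The loop branches on more than the parity, so the embedding theorem of [1] does not apply.

Let $y$ be the first value of the initial secret stream. The DR view determines $y\bmod 2$. The contract predicts $\mathbf d\langle\bot,y\bmod2,z\rangle$ when the visible trace is empty, and is undefined otherwise. Annotate as follows.

| Point | Annotation |
|---|---|
| input | $\pi=\varepsilon$ and $\sigma=\sigma_0$ |
| guard | $\tau=\varepsilon$, $z+\#_0=y+1$, and $\#_0$ is odd |
| body | $\tau=\varepsilon$, $z+\#_0=y+2$, $\#_0$ is even, and $z>1$ |
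| output | $\tau=\varepsilon$ and $z=y\bmod 2$ |
| **stop** | $\tau\ne\varepsilon$ |

The first three annotations imply $\#_0\le y+1$. So $\rho=\max(0,\,y+2-\#_0)$ decreases at those points. The output is foretold, and nothing is due at **stop**.

### 6.3 Fair Scheduling

Following the explicit schedulers of Apt and Olderog [8], use letters $(i,d)$ with $d\in\mathbb N^n$ and $\mathit{th}(i,d)=i$. Let $U$ consist of the prefixes of the infinite words in which consecutive letters $(i,d),(i',d')$ satisfy $d'_j<d_j$ for all $j\ne i'$.

Every path schedules every thread infinitely often. Conversely, every fair schedule arises from a path: let $d_j$ be the distance to the next turn of thread $j$.

For $i=0,1$, let $h_i$ be secret and let thread $i$ be

$$\textbf{while }h_i>0\textbf{ do }h_i:=h_i-1;\quad\bot\,!\,1 .$$

This program is insecure in the full model. We prove it secure under fair scheduling.

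Let $m_i$ be the initial value of $h_i$. Call thread $i$ *finished* if $\#_i\ge 2m_i+2$. Every annotation says that $\tau$ consists of one $o$ for each finished thread. In addition, the four points of thread $i$ carry:

- guard: $\#_i=2(m_i-h_i)$;
- body: $\#_i=2(m_i-h_i)+1$ and $h_i>0$;
- output: $\#_i=2m_i+1$;
- **stop**: $\#_i\ge2m_i+2$.

The contract predicts $o$ while $|\tau|<2$, so both outputs are foretold. Put $W=\sum_i\max(0,\,2m_i+2-\#_i)$ and

$$\rho=\omega\cdot W+\sum_{j\text{ unfinished}}d_j ,$$

where $d$ comes from the last letter of the log. For the empty log, put $\rho=\omega\cdot(W+1)$.

A step of an unfinished thread lowers $W$. If a finished thread steps while an event is due, the other thread $j$ is unfinished and $d_j$ decreases. In both cases $\rho$ decreases.

## 7. The Limits of Completeness

This section concerns system security in the full model, with $\mathcal D$ true.

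### 7.1 Veronica's Judgement Cannot Be Made Complete

One might hope to turn Veronica's theorem into an equivalence by improving only its rules.

**Theorem 7.1.** Let annotations be predicates on global states, as in [1]. Let $J_0,J_1$ be arbitrary predicates on annotated threads. Call a two-thread program *provable* if it has valid annotations under which thread $i$ satisfies $J_i$. Then some secure program is unprovable, or some provable program is insecure.

*Proof.* The programs $(c_\star,c_\star)$ and $(\textbf{nop},\textbf{nop})$ are secure. Suppose both are provable. Annotate $(c_\star,\textbf{nop})$ by taking thread 0 from the first proof and thread 1 from the second. Then $J_0$ and $J_1$ hold.

Every state is initial and **nop** changes nothing, so the annotations of thread 1 are true of all states.

Deleting the steps of thread 1 from a finite run of $(c_\star,\textbf{nop})$ gives a run of $(c_\star,c_\star)$. It ends in the same state, with thread 0 at the same point. So the annotations of thread 0 remain valid.

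Thus $(c_\star,\textbf{nop})$ is provable. By Section 2.1 it is insecure. ∎

A complete logic must therefore enrich the assertions or let the threads share an interface.

### 7.2 First-Order Arithmetic Does Not Suffice

**Theorem 7.2.** In the effective setting, with the usual arithmetic operators, system security is $\Pi^1_1$-complete. This holds already for one thread without declassification.

*Proof.* Definition 3.3 is an arithmetical condition quantified universally over states and paths, so it is $\Pi^1_1$.

For hardness, we use the $\Pi^1_1$-completeness of well-foundedness for primitive recursive trees $R\subseteq\mathbb N^*$ [9]. With $h$ secret, consider

$$\textbf{if }h\textbf{ then }\{\,y:=\langle\rangle;\ \textbf{while }y\in R\textbf{ do }\{z\leftarrow\top;\ y:=y\cdot z\}\,\};\quad\bot\,!\,1 .$$

Sequence coding and membership in $R$ are implemented by terminating quiet code.

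If $R$ is well founded, every run has visible trace $o$, and the program is secure. Otherwise, a run with $h$ true whose inputs follow an infinite branch is quiet for ever, while a run with $h$ false outputs. This violates (S2). ∎

Suppose a logic's proofs were checked by computing arithmetical sentences and asking whether they are true. Its provable programs would form a hyperarithmetical set, and no $\Pi^1_1$-complete set is hyperarithmetical [9]. Hence no such logic is sound and complete, and the boundedness hypothesis in Theorem 5.3 cannot be dropped.

### 7.3 Boolean Programs

A *Boolean program* has values $\{0,1\}$ and finitely many variables, locks and levels. Assertions about its memory can be verified by a finite search. Its security, in general, cannot.

**Theorem 7.3.** For Boolean programs:

1. Security is decidable when there is one thread.
2. Security is decidable, for any number of threads, when there is no visible declassification.
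3. The set of secure two-thread programs is not recursively enumerable.

Parts 1 and 2 are proved in the appendix.

*Proof of part 3.* Let $(u_1,v_1),\dots,(u_m,v_m)$ be an instance of Post's correspondence problem over $\{0,1\}$. It has a solution if $u_{j_1}\cdots u_{j_k}=v_{j_1}\cdots v_{j_k}$ for some nonempty sequence of indices. The unsolvable instances are not recursively enumerable [10].

Let $\mathit{code}(w)$ replace each bit $\beta$ of $w$ by $1\beta$. Let $B_j$ be a conditional on the secret $h$. It declassifies the bits of $\mathit{code}(u_j)$ to $\bot$ one at a time if $h=0$, and those of $\mathit{code}(v_j)$ if $h=1$. Pad its branches with **nop** to equal length.

With $b$ and $g$ public, thread 1 is $\textbf{while }1\textbf{ do }b:=\neg b$. Thread 0 is

$$\begin{array}{l}
g:=1;\\
\textbf{while }g\textbf{ do }\{\ \textbf{if }b\textbf{ then }B_1\textbf{ else if }b\textbf{ then }B_2\ \cdots\ \textbf{else }B_m;\quad g:=b\ \};\\
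\bot\,\widehat{!}\,0;\quad\bot\,!\,h .
\end{array}$$

Take two runs with the same view and schedule. They agree on $b$ at all times. Because of the padding, they choose the same blocks and leave the loop at the same time, if at all. If they agree on $h$, their visible traces are equal.

Suppose they differ on $h$. A violation of (S1) or (S2) must involve the final output, since all other events have the non-urgent shape $\ast$. If one run reaches that output then both do, after the same indices $j_1,\dots,j_k$. They have then declassified

$$\mathit{code}(u_{j_1}\cdots u_{j_k})\,0\qquad\text{and}\qquad\mathit{code}(v_{j_1}\cdots v_{j_k})\,0 .$$

The words $\mathit{code}(w)0$ form a prefix-free set. If these two words differ, the traces part at a pair of declassifications, which is permitted. If they are equal, the differing outputs violate (S1).

Finally, every nonempty index sequence is produced by some schedule. Before each read of $b$, run thread 1 for zero or two steps to obtain the desired value. So the program is secure exactly when the instance has no solution. ∎

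Consequently, no sound logic whose proofs can be checked by an algorithm is complete, even for two Boolean threads.

## 8. Related Work

Veronica [1] is the closest work. We take from it the language, both security properties and the principle of decoupling.

Among later concurrent logics, Verdeca [5] supports declassification under a constant-time discipline. SeLoC [6] relates two runs step by step. CommCSL [7] allows secret-dependent timing when updates commute, and proves termination-insensitive noninterference. Each comes with a soundness theorem. They handle heaps and have mechanised proofs, which Sibyl does not.

Completeness is known for sequential programs, through self-composition [11], relational decomposition [12] and alignment-complete relational logics [13]. Recently it has been proved for Relational Hyper Hoare Logic [14]. These methods reason about several executions or sets of states, and relate initial states to final ones. Theorem 5.1 concerns nonterminating shared-memory programs with progress-sensitive policies, and its assertions describe one run.

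Proving security by exhibiting a public function that explains the observations is the simulation idea of cryptography, recently applied to downgrading by Kanniwadi and Myers [15]. Conoly, Erbsen and Chlipala [16] use *predictors* of the next leakage event in unary proofs of constant time, and contracts are closely related to these. The persistence condition and the rank are what let contracts handle runs that are out of step under a common schedule.

Our annotations follow the history-variable proofs of Owicki–Gries completeness [17, 18]. Ordinal ranks and explicit fair schedulers come from the theory of termination [8, 19].

Model checking asynchronous hyperproperty logics is known to be undecidable, also by reduction from Post's problem [20]. Theorem 7.3 concerns one fixed security property, and shows that its undecidability needs both concurrency and declassification.

## 9. Conclusion

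With a persistent contract and a rank, single-run, statement-by-statement reasoning proves exactly the secure programs. This holds for gradual release and delimited release, under any set of schedules. Veronica's original form of judgement cannot achieve this, and Section 7 shows how strong the assertion logic must be.

As usual for completeness results, the proof we construct may describe the whole program. Finding small contracts automatically is a separate problem.

## Appendix: The Decidable Cases of Theorem 7.3

A *mode* consists of the threads' control points, the memory and the lock state. There are finitely many modes, say $N$, and finitely many events. Condition (S0) is a reachability question. By Lemma 3.5 it remains to decide (S1) and (S2) for GR, whose view places no constraint on the streams.

### A. One Thread

There is only one schedule. Write $q\overset e\Rightarrow r$ if, for some inputs, a run from mode $q$ takes quiet steps and then produces $e$, reaching $r$. Write $q{\uparrow}$ if some run from $q$ is quiet for ever. Both relations are computable.

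Start from the pairs of initial modes that agree on public variables and locks. Close this set under simultaneous $\Rightarrow$-moves with the same event.

The streams of the two runs are independent. So the program is insecure exactly when some resulting pair $(q,q')$ has moves with different shapes, or $q$ has an urgent move and $q'{\uparrow}$. ∎

### B. No Visible Declassification

We use the theorem that equivalence of deterministic one-way multitape finite automata is decidable [21].

Let $T(q,s,u,y)$ be the visible trace from mode $q$ under schedule $s$, when successive visible inputs receive the bits of $u$ and successive invisible inputs receive those of $y$. Every choice of streams induces such sequences $u,y$, and every pair $u,y$ is induced by some streams.

Put $T_0(q,s,u)=T(q,s,u,0^\omega)$. Write $p\sim q$ if $T_0(p,s,u)=T_0(q,s,u)$ for all $s,u$.

All shapes that occur are urgent. A finite trace records the bits of $u$ used to produce it, and the existence and shape of the next event do not depend on the later bits. Security is therefore equivalent to

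$$T(q,s,u,y)=T(q',s,u,y')\quad\text{for all }s,u,y,y', \tag{2}$$

where $q,q'$ range over initial modes that agree on public variables and locks.

**Removing the secret inputs.** We claim that (2) is equivalent to the following three conditions.

- **(i)** $q\sim q'$ for all such initial pairs.
- **(ii)** $r^0\sim r^1$ whenever an invisible input in a reachable mode leads to $r^0$ on reading 0 and to $r^1$ on reading 1.
- **(iii)** For every reachable mode $r$, if $T(r,s,u,y)=\varepsilon$ then $T_0(r,s,u)=\varepsilon$.

Condition (i) is a special case of (2). Conditions (ii) and (iii) follow from (2) by prefixing a finite run that reaches the mode in question.

Conversely, assume (i)–(iii). For reachable $q$ and finite $y_0$, we have

$$T(q,s,u,y_00^\omega)=T_0(q,s,u). \tag{3}$$

This follows by induction on $|y_0|$. The two runs coincide until the first invisible input, if there is one. There we apply the induction hypothesis and then (ii).

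Each finite prefix of a trace depends on finitely many bits of $y$. So (3) gives $T(q,s,u,y)\sqsubseteq T_0(q,s,u)$ for every $y$.

If $T(q,s,u,y)$ is infinite, equality follows. If it is a finite trace $\tau$, stop the run after it has produced $\tau$, having consumed $y_0$. The rest of the run is quiet. By (iii) it remains quiet when fed zeros, so $T(q,s,u,y_00^\omega)=\tau$. Now (3) gives equality again. Together with (i), this proves (2).

**Deciding (iii).** It fails exactly when there are a reachable mode $r$ and a finite schedule $w$ with two properties. The run from $r$ fed with zeros produces a visible event along $w$. Some other run from $r$ is quiet along $w$ and can then stay quiet for ever. This is a reachability question on pairs of modes.

**Deciding $p\sim q$.** Suppose $T_0(p,s,u)\neq T_0(q,s,u)$. We show that the traces also differ on a schedule $wz^\omega$ with $1\le|z|\le N$.

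If the traces contain conflicting events, a finite prefix $w$ of $s$ witnesses this, and any $z$ will do.

Otherwise one trace is a finite $\tau$ and the other extends some $\tau e$. Choose $w\sqsubseteq s$ long enough that the first run has produced $\tau$ and the second has produced $\tau e$. Extend $w$ along $s$ until the first run is in a mode that it visits infinitely often. That mode lies on a quiet cycle of length at most $N$. Let $z$ be the schedule of this cycle.

For each of the finitely many $z$, define

$$R_{p,z}=\{(w,\tau):\ \tau\sqsubseteq T_0(p,wz^\omega,u)\text{ for some }u\}.$$

A trace records the bits of $u$ that it uses. Hence $R_{p,z}=R_{q,z}$ holds exactly when $T_0(p,wz^\omega,u)=T_0(q,wz^\omega,u)$ for all $w,u$.

The relation $R_{p,z}$, with endmarkers, is accepted by a deterministic two-tape automaton. The automaton reads the next expected event from the second tape. It then simulates the program up to its next visible event and compares the two, taking any visible input value from the expected event.

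Scheduling decisions come from the first tape. When that tape ends, they come from $z$, repeated in the finite control. Quiet stretches after that point can be precomputed, and an infinite one causes rejection. The automaton also rejects on a mismatch. When the second tape ends, it skips the rest of the first tape and accepts.

By [21], each equality $R_{p,z}=R_{q,z}$ is decidable. So $\sim$ is decidable, and with it conditions (i) and (ii). ∎
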